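# The Selberg trace formula by rows and columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the non-invariant Selberg trace formula for $\mathrm{PGL}_2$ over a number field, for all Schwartz test functions. The spectral side comes from computing one Hilbert–Schmidt norm in two ways. No Eisenstein series are used. The decomposition of $L^2$ and the absolute convergence of the formula are consequences of the argument.

## 1. Introduction

### 1.1 The Selberg trace formula

Let $k$ be a number field with adele ring $\mathbb A$, and let $H=\mathrm{PGL}_2$. Let $B=AN$ be the upper triangular subgroup, $\delta$ its modular character, and $w=\left(\begin{smallmatrix}&1\\-1&\end{smallmatrix}\right)$. We write
$$[H]=H(k)\backslash H(\mathbb A),\qquad [H]_B=A(k)N(\mathbb A)\backslash H(\mathbb A).$$
Fix a maximal compact subgroup $K$ with $H(\mathbb A)=B(\mathbb A)K$, and put $t(bh)=\frac12\log\delta(b)$ for $b\in B(\mathbb A)$, $h\in K$. As in [S], we assume $t(wn)\le 0$ for $n\in N(\mathbb A)$, which holds for the standard $K$.

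The subset $U=\{t>0\}$ of $B(k)\backslash H(\mathbb A)$ embeds in $[H]$. Let $t^+$ be the function on $[H]$ equal to $t$ on $U$ and to $0$ elsewhere. For a Schwartz function $\Phi\in\mathcal S(H(\mathbb A))$, the operator $\mathcal R(\Phi)$ on $L^2([H])$ has kernel $K_\Phi(x,y)=\sum_{\gamma\in H(k)}\Phi(x^{-1}\gamma y)$. Sakellaridis [S] defines two distributions by continuing the following integral from $\Re s<0$:
$$\int_{[H]}K_\Phi(x,x)\,e^{st^+(x)}\,dx=\frac{\mathrm{TF}_{-1}(\Phi)}{s}+\mathrm{TF}_0(\Phi)+O(s).\tag{1.1}$$
When $\Phi=\Phi_1^\vee\star\Phi_2$, with $\Phi_1^\vee(g)=\Phi_1(g^{-1})$, this is his deformed pairing of $K_{\Phi_1}$ with $K_{\Phi_2}$.

Let $a_u$ be the element of the diagonal copy of $\mathbb R_+^\times$ in $A(k_\infty)$ with $t(a_u)=u$. Let $\pi_s$ be the representation on smooth functions on $[H]_B$ satisfying $f(a_uy)=e^{(1+s)u}f(y)$. The intertwining operator $M(s):\pi_s\to\pi_{-s}$ is the continuation of $f\mapsto\int_{N(\mathbb A)}f(wn\,\cdot)\,dn$. To differentiate it, we identify all the $\pi_s$ by restriction to $\{t=0\}$.

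For the geometric terms, let $\nu$ be the volume of the norm-one subgroup $[A]^1$ of $[A]$, and put
$$v(g)=-\nu\,\big(t(g)+t(wg)\big),\qquad F_\Phi(x)=\int_K\Phi\Big(h^{-1}\begin{pmatrix}1&x\\&1\end{pmatrix}h\Big)dh.$$
Let $Z(F,s)=\int_{\mathbb A^\times}F(y)|y|^s\,d^\times y$, and let $[\ \ ]_0$ denote the constant Laurent coefficient at $s=0$.

**1.1.1 Theorem.** *For every $\Phi\in\mathcal S(H(\mathbb A))$ the expansion (1.1) exists, and*
$$\mathrm{TF}_0(\Phi)=\sum_{\pi\ \mathrm{discrete}}\operatorname{tr}\pi(\Phi)+\frac14\operatorname{tr}\big(M(0)\pi_0(\Phi)\big)-\frac1{4\pi i}\int_{-i\infty}^{i\infty}\operatorname{tr}\big(M(-z)M'(z)\pi_z(\Phi)\big)\,dz,\tag{1.2}$$
*where $\pi$ runs over the discrete spectrum of $L^2([H])$, with multiplicities. Moreover,*
$$\begin{aligned}\mathrm{TF}_0(\Phi)={}&\operatorname{Vol}([H])\Phi(1)+\sum_{[\xi]\ \mathrm{elliptic}}\operatorname{Vol}([H_\xi])\int_{H_\xi(\mathbb A)\backslash H(\mathbb A)}\Phi(g^{-1}\xi g)\,dg\\&+\frac12\sum_{1\ne\alpha\in A(k)}\int_{A(\mathbb A)\backslash H(\mathbb A)}\Phi(g^{-1}\alpha g)\,v(g)\,dg+\big[Z(F_\Phi,1-\tfrac s2)\big]_0,\end{aligned}\tag{1.3}$$
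*where $H_\xi$ is the centralizer of $\xi$, and*
$$-\mathrm{TF}_{-1}(\Phi)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\operatorname{tr}\pi_z(\Phi)\,dz=\kappa(\Phi):=\nu\sum_{\alpha\in A(k)}\int_K\int_{N(\mathbb A)}\Phi(h^{-1}\alpha nh)\,dn\,dh.\tag{1.4}$$
*All sums and integrals converge absolutely. The integral in (1.2) converges in trace norm.*

This is the main result of [S], with two misprints corrected: $\alpha=1$ is excluded in (1.3), and $\alpha$ is restored in the integrand of (1.4).

### 1.2 Overview of the method

It is enough to treat $\Phi=\Phi_1\star\Phi_1^*$, where $\Phi_1^*(g)=\overline{\Phi_1(g^{-1})}$. A truncated integral of $K_\Phi(x,x)$ is then a squared Hilbert–Schmidt norm.

Parametrize the continuous spectrum by $L^2([H]_B)$. The constant term of $\mathcal R(\Phi_1)$ becomes an operator with kernel
$$P(t-t')+Q(t+t'),$$
where the Fourier transforms of $P$ and $Q$ are $\pi_z(\Phi_1)$ and $M(-z)\pi_{-z}(\Phi_1)$. Summing the squares of the entries by rows, indexed by $t$, gives $\mathrm{TF}_0(\Phi)$. Summing them by columns, indexed by $t'$, gives (1.2). The cross term of $P$ and $Q$ produces $M(0)$, and the first moment of $\|P\|^2+\|Q\|^2$ produces $M(-z)M'(z)$.

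The usual proof [GJ] expands the continuous kernel in Eisenstein series, truncates them, applies the Maaß–Selberg relations, and takes limits of oscillatory integrals. Further estimates are needed for absolute convergence and for test functions without compact support [FLM, FL]. The proofs in [JZ, Wu] and [S] develop theories of regularized integrals, in the latter case on $[H]\times[H]$ as well.

None of these steps occurs here, and the spectral decomposition of $L^2([H])$ is not assumed. Besides textbook analysis, we quote:

- reduction theory;
- the Dixmier–Malliavin theorem;
- classical facts about Tate integrals and Hecke $L$-functions;
- the continuation, functional equation and unitarity of $M(s)$.

Each is stated where it is used.

The closest earlier work is that of Lax and Phillips [LP], who derive the trace formula for Fuchsian groups from the wave equation and its translation representations. The use of Hilbert–Schmidt pairings is taken from [S], as is the explanation of $\frac14M(0)$ by a diagonal term meeting an anti-diagonal one. The maps $\iota$ and $S$ below are a Bernstein map and a scattering operator in the language of [SV], and the contour shift which constructs them is Selberg's. Obtaining convergence from positivity is an idea of Selberg and Arthur [A]. The first moment identity is a form of the Eisenbud–Wigner formula for time delay [Wi]; Burnol [B] has an analog for Tate's gamma factors. The geometric side is a condensed version of the classical computation.

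### 1.3 Notational conventions

Inner products are Hermitian, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. We write $z=i\tau$ for points of the imaginary axis.

Measures satisfy $\operatorname{Vol}([N])=1$ and $dg=da\,dn\,dh$ for $g=anh$. The factor $\{a_u\}$ of $[A]=\{a_u\}\times[A]^1$ carries the measure $du$. The measure $d^\times y$ corresponds to $da$ under $a=\operatorname{diag}(1,y)$.

## 2. The cusp, kernel functions, and truncation

### 2.1 The cusp

The Bruhat decomposition and the assumption $t(wn)\le0$ give
$$t(g)+t(\gamma g)\le0\qquad\text{for }\gamma\in H(k)\smallsetminus B(k).\tag{2.1}$$
This is why $U$ embeds in $[H]$. By reduction theory [MW, I.2.1], the set $[H]_T=\{t^+\le T\}$ is compact for $T\ge0$. Its complement has volume $O(e^{-2T})$. We write $1_T$ for its indicator function.

Let $V$ be the $L^2$-space of the compact set $\{t=0\}\subset[H]_B$. Setting $f(t)(y)=e^{-t}f(a_ty)$ identifies $L^2([H]_B)$ with $L^2(\mathbb R;V)$. The Mellin transform
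$$\check f(s)=\int_{\mathbb R}f(t)e^{-st}\,dt$$
intertwines the right regular representation $\mathcal R_B$ with $\pi_s$. For $s\in i\mathbb R$, the representation $\pi_s$ is unitary on $V$.

For $\varphi\in L^2([H])$, let $\varphi_B(g)=\int_{[N]}\varphi(ng)\,dn$. Let $\Lambda\varphi$ equal $\varphi-\varphi_B$ on $U$ and $\varphi$ elsewhere. Averaging over $[N]$ is an orthogonal projection on $L^2(U)$ which commutes with functions of $t$. Hence
$$\|1_T\varphi\|^2=\|1_T\Lambda\varphi\|^2+\int_0^T\|\varphi_B(t)\|^2\,dt\qquad(0\le T\le\infty).\tag{2.2}$$

### 2.2 Kernel functions

The kernel of $\mathcal R_B(\Phi)$ is
$$K_{\Phi,B}(x,y)=\int_{[N]}\sum_{\gamma\in B(k)}\Phi(x^{-1}\gamma ny)\,dn.$$
Iwasawa coordinates show that
$$\kappa(\Phi)=\int_{0<t\le1}K_{\Phi,B}(y,y)\,dy.\tag{2.3}$$

**2.2.1 Lemma.**

1. *The sum $\sum_{\gamma\in H(k)}|\Phi(x^{-1}\gamma y)|$ is locally bounded.*
2. *The sum $\sum_{\gamma\notin B(k)}|\Phi(x^{-1}\gamma x)|$ is bounded on $U$.*
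3. *For every $r$, we have $K_{\Phi,B}(a_uy,y')=O(e^{-r|u|})$, uniformly for $t(y)=t(y')=0$.*

*Proof.* Put $\|g\|=\prod_v\big(\max_{i,j}|g_{ij}|_v^2/|\det g|_v\big)$. This height is locally bounded, with $\|gg'\|\ll\|g\|\|g'\|$ and $\|a_u\|=e^{2|u|}$. We have $|\Phi(g)|\ll_r\|g\|^{-r}$ for every $r$, and $\sum_{\gamma\in H(k)}\|\gamma\|^{-r}<\infty$ for large $r$ (cf. [MW, I.2.2]). This gives (1).

For (2), we may take $x\in a_t\Omega$, with $t>0$ and $\Omega$ a fixed compact set. If $\gamma\notin B(k)$, the lower left entry of $g=a_{-t}\gamma a_t$ is an idele of norm $e^{2t}$, and $|\det g|=1$. Thus $\|g\|\ge e^{4t}$, and
$$\|\gamma\|\ll e^{4t}\|g\|\le\|g\|^2\ll\|x^{-1}\gamma x\|^2.$$
The sum is therefore dominated by $\sum\|\gamma\|^{-r}$.

For (3), let $g=a_{-u}\gamma$ with $\gamma\in B(k)$. The diagonal entries show that $\|g\|\ge e^{2|u|}$, so again $\|\gamma\|\ll\|g\|^2$. Hence $\|g\|^{-3r}\ll e^{-2r|u|}\|\gamma\|^{-r}$, and we sum over $\gamma$. ∎

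### 2.3 Laurent coefficients and truncation

The following statement comes out of the computation in §5, which is independent of §§3–4.

**2.3.1 Proposition.** *There is a constant $c(\Phi)$ such that, for $T\ge0$,*
$$I_T(\Phi):=\int_{[H]_T}K_\Phi(x,x)\,dx=\kappa(\Phi)\,T+c(\Phi)+O(e^{-2T}).$$

Suppose that a function $I$, locally of bounded variation, is $O(e^{T})$ at $-\infty$ and equals $\kappa T+c+O(e^{-2T})$ at $+\infty$. Integrating by parts for $-1<\Re s<0$ and continuing to $s=0$, we find
$$\int e^{sT}\,dI(T)=-s\int e^{sT}I(T)\,dT=-\frac\kappa s+c+O(s).\tag{2.4}$$
Thus (1.1) holds with $\mathrm{TF}_{-1}=-\kappa$ and $\mathrm{TF}_0=c$.

By Dixmier–Malliavin [DM], a smooth vector in a Fréchet representation of a Lie group is a finite sum of vectors smoothed by compactly supported smooth functions. Hence $\mathcal S(H(\mathbb A))$ is spanned by convolutions. By polarization, it is spanned by the functions $\Phi=\Phi_1\star\Phi_1^*$. For these, unfolding gives
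$$K_\Phi(x,x)=\int_{[H]}|K_{\Phi_1}(x,y)|^2dy,\qquad K_{\Phi,B}(x,x)=\int_{[H]_B}|K_{\Phi_1,B}(x,y)|^2dy.\tag{2.5}$$
In particular, $K_\Phi(x,x)\ge0$ for such $\Phi$, so the convergence of (1.1) for $\Re s<0$ is always absolute.

## 3. Scattering

### 3.1 A bound for the intertwining operator

Let $V_\chi\subset V$ be the eigenspace of a character $\chi$ of $[A]^1$. Enumerate the $K$-isotypic parts of the spaces $V_\chi+V_{\chi^{-1}}$ as $V_1,V_2,\dots$, with orthogonal projections $p_j$. They are finite-dimensional, because the compact group $[A]^1\times K$ acts transitively on $\{t=0\}$.

We use the following standard facts [GJ, §4]. The integral defining $M(s)$ converges absolutely for $\Re s>1$ and preserves each $V_j$. On $V_j$ it continues meromorphically to $\mathbb C$, satisfies $M(-s)M(s)=1$, and is holomorphic and unitary on $i\mathbb R$.

**3.1.1 Proposition.** *On each $V_j$, the operator norm satisfies*
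$$\|M(s)\|\le\Big|\frac{s+1}{s-1}\Big|\qquad(\Re s\ge0).\tag{3.1}$$
*For $z\in i\mathbb R$, the operator $L(z)=M(-z)M'(z)$ is Hermitian, and $L(z)\le2$.*

*Proof.* We first show, by Godement's construction [G], that $(s-1)M(s)$ is holomorphic and of polynomial growth for $0\le\Re s\le2$.

Let $f\in V_\chi$ be $K$-finite, with extension $f_s\in\pi_s$. View $\chi$ as an idele class character through $y\mapsto\operatorname{diag}(y,1)$, trivial on the $a_u$, and put $\eta=\chi|\cdot|^{(1+s)/2}$. The function $\eta(\det g)^{-1}f_s(g)$ on $\mathrm{GL}_2(\mathbb A)$ depends only on the bottom row of $g$.

Let $\Sigma$ be a finite set of places outside which everything is unramified. Restrict this function of the bottom row to $\prod_{v\in\Sigma}(k_v^2\smallsetminus0)$. Multiply it by a fixed smooth compactly supported function whose integral over every $k_\Sigma^\times$-orbit is $1$. Tensor the result with the indicator functions of $\mathfrak o_v^2$ for $v\notin\Sigma$. We obtain $\phi_s\in\mathcal S(\mathbb A^2)$ with
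$$L^\Sigma(1+s,\chi^2)\,f_s(g)=\eta(\det g)\int_{\mathbb A^\times}\phi_s\big((0,y)g\big)\,\eta(y)^2\,d^\times y.$$
Applying $M(s)$ for $\Re s>1$ gives
$$L^\Sigma(1+s,\chi^2)\,M(s)f_s(g)=\eta(\det g)\int_{\mathbb A^\times}\Big(\int_{\mathbb A}\phi_s\big((y,x)g\big)\,dx\Big)\chi^2(y)|y|^s\,d^\times y.$$

For fixed $g$, the inner integral is a Schwartz function of $y$. It is entire in $s$, and its seminorms grow polynomially in vertical strips. A Tate integral has at most simple poles, here at $s=0,1$, and away from them it is bounded in vertical strips by a Schwartz seminorm [T]. The function $1/L^\Sigma(1+s,\chi^2)$ is holomorphic and of polynomial growth for $\Re s\ge0$, by the classical method of Hadamard and de la Vallée Poussin (cf. [IK, Ch. 5]). Since $M$ is regular at $0$ and $V_j$ is finite-dimensional, the claim follows.

For $\Re s\ge2$, the defining integral shows that $M(s)$ is bounded, because $t(wny)\le0$ when $t(y)=0$. Thus $\frac{s-1}{s+1}M(s)$ is holomorphic and of polynomial growth for $\Re s\ge0$, and unitary on the boundary. The Phragmén–Lindelöf principle gives (3.1).

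Finally, let $f\in V_j$ be a unit vector. Differentiating $\|M(i\tau)f\|^2=1$ shows that $\langle L(i\tau)f,f\rangle$ is real. The inequality
$$\|M(\sigma+i\tau)f\|^2\le\frac{(1+\sigma)^2+\tau^2}{(1-\sigma)^2+\tau^2}\qquad(\sigma\ge0)$$
is an equality at $\sigma=0$. Comparing derivatives there gives $\langle L(i\tau)f,f\rangle\le2/(1+\tau^2)$. ∎

The bound (3.1) is independent of $j$. Hence $(s-1)M(s)$ extends to a family of bounded operators on $V$, holomorphic for $\Re s>0$ and strongly continuous for $\Re s\ge0$. For $\Re s>1$, the extension of $M(s)$ agrees with the defining integral on all continuous functions, since $\bigoplus V_j$ is uniformly dense among them.

### 3.2 Pseudo-Eisenstein series

Define a unitary involution $S$ of $L^2([H]_B)$ by
$$(Sf)^{\vee}(z)=M(-z)\check f(-z).$$

**3.2.1 Proposition.** *There is a bounded equivariant map $\iota:L^2([H]_B)\to L^2([H])$ such that*
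$$\iota^*\iota=1+S,\qquad(\iota f)_B=f+Sf\quad\text{on }\{t>0\}.$$

*Proof.* Let $\mathcal D$ be the space of $f\in C_c^\infty([H]_B)$ with $\check f(1)=0$. It is stable under $H(\mathbb A)$. It is also dense in $L^2([H]_B)$: for any $f\in C_c^\infty([H]_B)$, the functions $f(t)-e^{-n}f(t+n)$ lie in $\mathcal D$ and tend to $f$.

For $f\in\mathcal D$, put $\iota f(g)=\sum_{\gamma\in B(k)\backslash H(k)}f(\gamma g)$. The Bruhat decomposition and Mellin inversion give
$$(\iota f)_B(t)=f(t)+\frac1{2\pi i}\int_{\Re s=2}e^{-st}M(s)\check f(s)\,ds.$$
The function $\check f$ vanishes at $1$ and decays rapidly in vertical strips. By (3.1), we can move the contour to $\Re s=0$, obtaining $(\iota f)_B=f+Sf$.

Unfolding now gives $\langle\iota f,\iota f'\rangle=\langle f+Sf,f'\rangle$ on $\mathcal D$. So $\iota$ is bounded, and both identities extend by continuity. ∎

Since $\frac12(1+S)$ is an orthogonal projection, $\iota/\sqrt2$ is a partial isometry. Therefore
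$$1=\Pi+\tfrac12\,\iota\iota^*,\tag{3.2}$$
where $\Pi$ is the projection onto the invariant subspace $\ker\iota^*$. The computation below will show that this subspace is the discrete spectrum.

## 4. The spectral side

Throughout this section, $\Phi=\Phi_1\star\Phi_1^*$ and $\kappa=\kappa(\Phi)$.

### 4.1 The diagonal and anti-diagonal terms

On $L^2(\mathbb R;V)$, the operator $\mathcal R_B(\Phi_1)$ is convolution by a function $P$, where $P(u)$ is the operator on $V$ with kernel $e^{-u}K_{\Phi_1,B}(a_uy,y')$. We have $\check P(s)=\pi_s(\Phi_1)$. By Lemma 2.2.1(3), $\|P(u)\|_2$ decays faster than any exponential.

Define a square-integrable function $Q$, with Hilbert–Schmidt values, by
$$\check Q(z)=M(-z)\check P(-z).$$
Then $(1+S)\mathcal R_B(\Phi_1)$ has kernel $P(t-t')+Q(t+t')$. The squared norm of this kernel is $D+2C$, where
$$D(t,t')=\|P(t-t')\|_2^2+\|Q(t+t')\|_2^2,\qquad C(t,t')=\Re\big\langle P(t-t'),Q(t+t')\big\rangle.$$
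By (2.3), (2.5) and the Plancherel theorem on $\mathbb R$,
$$\kappa=\int\|P(u)\|_2^2\,du=\int\|Q(u)\|_2^2\,du=\frac1{2\pi}\int\operatorname{tr}\pi_{i\tau}(\Phi)\,d\tau.\tag{4.1}$$
This proves (1.4).

**4.1.1 Lemma.** *The integrals $\int_0^\infty u\|Q(u)\|_2^2\,du$ and $\iint_{t>0}|C|$ are finite.*

*Proof.* By (3.1), the holomorphic function $M(s)\check P(s)$ has bounded $L^2$-norms on the vertical lines $0<\Re s<\frac34$. Its boundary value is $\check Q(-z)$. The Paley–Wiener theorem for strips gives $e^{u/2}Q(u)\in L^2$, which proves the first claim.

Since also $Q\in L^2$, Cauchy–Schwarz gives $e^{u/4}Q(u)\in L^1$. Put $u=t-t'$ and $u'=t+t'$. The condition $t>0$ becomes $u+u'>0$, so
$$\iint_{t>0}|C|\le\frac12\int e^{u/4}\|P(u)\|_2\,du\int e^{u'/4}\|Q(u')\|_2\,du'<\infty.\qquad∎$$

### 4.2 Summing by rows

By (2.5) and (3.2),
$$I_T(\Phi)=\|1_T\mathcal R(\Phi_1)\|_2^2=\|1_T\mathcal R(\Phi_1)\Pi\|_2^2+\tfrac12\|1_T\,\iota\,\mathcal R_B(\Phi_1)\|_2^2.$$
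Apply (2.2) to the images of an orthonormal basis under $\iota\mathcal R_B(\Phi_1)$, and sum. By Proposition 3.2.1, the constant terms contribute $\int_0^T\!\int_{\mathbb R}(D+2C)\,dt'dt$. By (4.1), $\int D\,dt'=2\kappa$. Hence
$$I_T(\Phi)-\kappa T=\|1_T\mathcal R(\Phi_1)\Pi\|_2^2+\tfrac12\|1_T\Lambda\iota\mathcal R_B(\Phi_1)\|_2^2+\int_0^T\!\!\int_{\mathbb R}C\,dt'dt.$$

Let $T\to\infty$. The left side converges by Proposition 2.3.1, and the last term by Lemma 4.1.1. The two squared norms are non-negative and increase with $T$, so they have finite limits. We obtain
$$\mathrm{TF}_0(\Phi)=\|\mathcal R(\Phi_1)\Pi\|_2^2+E,\qquad E:=\tfrac12\|\Lambda\iota\mathcal R_B(\Phi_1)\|_2^2+\iint_{t>0}C.\tag{4.2}$$

**4.2.1 Corollary.** *The space $\ker\iota^*$ is the discrete spectrum of $L^2([H])$, and $\|\mathcal R(\Phi_1)\Pi\|_2^2=\sum_\pi\operatorname{tr}\pi(\Phi)$.*

*Proof.* By (4.2), every $\mathcal R(\Phi_1)$ is compact on $\ker\iota^*$. This space is therefore a Hilbert sum of irreducible representations, with finite multiplicities.

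Its orthogonal complement embeds in $L^2([H]_B)$, which has no irreducible subrepresentation. Indeed, such a subrepresentation would contain an eigenvector of the Hecke operator at some unramified place, with uniformizer $\varpi$ and residue field of order $q$. On the $\chi$-component, that operator multiplies $\check f(z)$ by
$$q^{1/2}\big(\chi(\varpi)q^{-z/2}+\chi(\varpi)^{-1}q^{z/2}\big).$$
This function takes each value on a null set, so there are no eigenvectors. ∎

### 4.3 Summing by columns

We have $\|\iota f\|^2=\frac12\|f+Sf\|^2$. Subtracting the mass of the constant term in the cusp, as in (2.2), gives
$$\|\Lambda\iota f\|^2=-\frac12\int_{\mathbb R}\operatorname{sgn}(t)\,\|(f+Sf)(t)\|^2\,dt.$$
Let $\omega_\epsilon(t')=e^{-\epsilon|t'|}$. Apply this identity to the images of an orthonormal basis under the Hilbert–Schmidt operator $\mathcal R_B(\Phi_1)\,\omega_\epsilon^{1/2}$, and sum:
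$$\|\Lambda\iota\mathcal R_B(\Phi_1)\,\omega_\epsilon^{1/2}\|_2^2=-\frac12\iint\omega_\epsilon(t')\operatorname{sgn}(t)\,(D+2C).$$
The integral converges absolutely, since $2|C|\le D$ and $\int D\,dt=2\kappa$. As $\epsilon\to0$, the left side tends to $\|\Lambda\iota\mathcal R_B(\Phi_1)\|_2^2$. Insert this in (4.2). Using Lemma 4.1.1 and $1_{t>0}-\frac12\operatorname{sgn}(t)=\frac12$, we get
$$E=\lim_{\epsilon\to0}\Big(\frac12\iint\omega_\epsilon(t')\,C-\frac14\iint\omega_\epsilon(t')\operatorname{sgn}(t)\,D\Big).\tag{4.3}$$

For the first term, the Plancherel theorem in $t$ gives
$$\iint\omega_\epsilon(t')\,C=\frac1{2\pi}\int\frac{2\epsilon}{\epsilon^2+4\tau^2}\,\Re\big\langle\check P(i\tau),\check Q(i\tau)\big\rangle\,d\tau.$$
The fraction has integral $\pi$ and concentrates at $\tau=0$. The inner product is bounded and continuous. Since $M(0)$ is self-adjoint, the first term of (4.3) tends to
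$$\tfrac14\big\langle\pi_0(\Phi_1),M(0)\pi_0(\Phi_1)\big\rangle=\tfrac14\operatorname{tr}\big(M(0)\pi_0(\Phi)\big).$$

For the second term, put $W_\epsilon(u)=\int_0^u\omega_\epsilon$. Then $\int\omega_\epsilon(t')\operatorname{sgn}(u\pm t')\,dt'=2W_\epsilon(u)$, so this term equals
$$-\frac12\int W_\epsilon(u)\big(\|P(u)\|_2^2+\|Q(u)\|_2^2\big)\,du.$$
On each half-line, $W_\epsilon(u)$ tends monotonically to $u$. The integral over $u>0$ has a finite limit by Lemma 4.1.1. Since $E$ is finite, so does the integral over $u<0$. Therefore $\int|u|\,\|Q(u)\|_2^2\,du<\infty$, and
$$E=\frac14\operatorname{tr}\big(M(0)\pi_0(\Phi)\big)-\frac12\int u\big(\|P(u)\|_2^2+\|Q(u)\|_2^2\big)\,du.\tag{4.4}$$

### 4.4 The first moment

**4.4.1 Lemma.** *We have*
$$\int u\big(\|P(u)\|_2^2+\|Q(u)\|_2^2\big)\,du=\frac1{2\pi}\sum_j\int\operatorname{tr}\big(L(i\tau)\,p_j\pi_{i\tau}(\Phi)p_j\big)\,d\tau,$$
*and the right side converges absolutely.*

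*Proof.* Choose an even function $\psi\in C_c^\infty(\mathbb R)$, non-increasing in $|\tau|$, with $\psi(0)=1$. Define $P_n$ and $Q_n$ by multiplying $\check P(i\tau)$ and $\check Q(i\tau)$ on the left by $\psi(\tau/n)(p_1+\dots+p_n)$. Their transforms are smooth and compactly supported, and $\check Q_n(-z)=M(z)\check P_n(z)$.

Multiplication by $u$ corresponds to $-d/dz$. Hence
$$\begin{aligned}\int u\big(\|P_n\|_2^2+\|Q_n\|_2^2\big)\,du&=\frac1{2\pi}\int\Big(\big\langle(M\check P_n)',M\check P_n\big\rangle-\big\langle\check P_n',\check P_n\big\rangle\Big)\,d\tau\\&=\frac1{2\pi}\sum_{j\le n}\int\psi(\tau/n)^2\,\big\langle Lp_j\check P,p_j\check P\big\rangle\,d\tau.\end{aligned}$$

Multiplication by $\psi(\tau/n)$ is convolution with a Schwartz approximate identity. Thus $P_n\to P$ and $Q_n\to Q$ in $L^2((1+|u|)\,du)$, and the left side converges to the required moment.

On the right, write $L=2-(2-L)$. The first part tends to $2\kappa$. The second part is non-negative by Proposition 3.1.1, so monotone convergence applies to it. Its limit is finite because that of the left side is. Finally, $\langle Lp_j\check P,p_j\check P\rangle=\operatorname{tr}(Lp_j\pi_z(\Phi)p_j)$. ∎

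### 4.5 Spectral side of the Selberg trace formula

Combining (4.2), Corollary 4.2.1, (4.4) and Lemma 4.4.1 proves (1.2), with the last trace computed as the sum over the blocks $V_j$.

It remains to see that this is the trace of an operator with integrable trace norm. Regard $L(z)$ as the self-adjoint direct sum of its blocks. Differentiate the intertwining relation $M(z)\check P(z)=\check P(-z)M(z)$ between any two blocks. This gives
$$L(z)\check P(z)-\check P(z)L(z)=X(z):=-\check P'(z)-M(-z)\check P'(-z)M(z),$$
and $\int\|X\|_2^2\,d\tau<\infty$ by the decay of $P$. Lemma 4.4.1, applied to $\Phi_1^*$ in place of $\Phi_1$, shows that $Y=(2-L)^{1/2}\check P^*$ also satisfies $\int\|Y\|_2^2\,d\tau<\infty$. Comparing blocks, for almost every $z$ we have
$$(2-L(z))\,\pi_z(\Phi)=Y(z)^*Y(z)-X(z)\check P(z)^*.$$
Both terms on the right, as well as $\pi_z(\Phi)=\check P(z)\check P(z)^*$, have integrable trace norm. Hence so does $L(z)\pi_z(\Phi)$.

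By linearity, (1.2) and (1.4) hold for every $\Phi\in\mathcal S(H(\mathbb A))$.

**4.5.1 Remark.** Formula (1.2) does not require the assumption $t(wn)\le0$. In general $t(wn)\le2c$ for some $c$, and the argument applies with $t-c$ in place of $t$. This replacement adds $c\kappa$ to $\mathrm{TF}_0$. It also multiplies $M(s)$ by $e^{-2cs}$, which by (4.1) adds $c\kappa$ to the right side of (1.2).

## 5. The geometric side

We prove Proposition 2.3.1 and (1.3) together, for arbitrary $\Phi$.

For $\gamma\in H(k)$ and $T\ge0$, put $\theta_T(\gamma,x)=0$ if some $\beta\in H(k)$ satisfies both $t(\beta x)>T$ and $\beta\gamma\beta^{-1}\in B(k)$. Otherwise put $\theta_T(\gamma,x)=1$. This function is invariant under $(\gamma,x)\mapsto(\beta\gamma\beta^{-1},\beta x)$ for $\beta\in H(k)$.

If $x$ lies over $[H]_T$, then $\theta_T(\gamma,x)=1$ for all $\gamma$. If $t(x)>T$, then (2.1) shows that $\theta_T(\gamma,x)=1$ exactly when $\gamma\notin B(k)$. By Lemma 2.2.1, the sum $\sum_\gamma\theta_T(\gamma,x)|\Phi(x^{-1}\gamma x)|$ is therefore integrable over $[H]$, and its integral outside $[H]_T$ is $O(e^{-2T})$. We may thus unfold by conjugacy classes, with absolute convergence:
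$$I_T(\Phi)=\sum_{[\gamma]}\int_{H_\gamma(k)\backslash H(\mathbb A)}\theta_T(\gamma,g)\,\Phi(g^{-1}\gamma g)\,dg+O(e^{-2T}).$$
An element $\gamma\ne1$ is elliptic, unipotent or hyperbolic according as it fixes zero, one or two points of $\mathbb P^1(k)$.

**The identity** contributes $\operatorname{Vol}([H]_T)\Phi(1)=\operatorname{Vol}([H])\Phi(1)+O(e^{-2T})$.

**The elliptic classes** have $\theta_T=1$. They contribute the elliptic sum in (1.3).

**The hyperbolic classes** are represented by the pairs $\{\alpha,\alpha^{-1}\}$ with $1\ne\alpha\in A(k)$. The centralizer of $\alpha$ in $H(k)$ is $A(k)$ if $\alpha\ne\alpha^{-1}$, and contains $A(k)$ with index two otherwise. Their total contribution is therefore
$$\frac12\sum_{\alpha\ne1}\int_{A(k)\backslash H(\mathbb A)}\theta_T(\alpha,g)\,\Phi(g^{-1}\alpha g)\,dg.$$
For $a\in[A]$, we have $\theta_T(\alpha,ag)=1$ exactly when $t(wg)-T\le t(a)\le T-t(g)$. This subset of $[A]$ has volume $2\nu T+v(g)$. By (2.1), $v(g)\ge0$, so the two summands give separately absolutely convergent expressions.

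The summand $v(g)$ gives the hyperbolic sum in (1.3). For the other, write $g=nh$ and $n^{-1}\alpha n=\alpha n'$. The map $n\mapsto n'$ preserves the measure by the product formula. We obtain $T$ times the terms $\alpha\ne1$ of $\kappa(\Phi)$.

**The unipotent elements** other than $1$ form the single class of $\left(\begin{smallmatrix}1&1\\&1\end{smallmatrix}\right)$. Its centralizer is $N(k)$, and $\theta_T=1_{t\le T}$ for this element. In Iwasawa coordinates its contribution is
$$J(T)=\int_{|y|\ge e^{-2T}}F_\Phi(y)\,|y|\,d^\times y.$$
The function $F_\Phi$ is Schwartz on $\mathbb A$. Hence $|y|\sum_{\xi\in k^\times}F_\Phi(\xi y)$ decays rapidly as $|y|\to\infty$. By Poisson summation, it equals $\int_{\mathbb A}F_\Phi+O(|y|)$ as $|y|\to0$. Therefore
$$J(T)=\nu T\int_{\mathbb A}F_\Phi+c_0+O(e^{-2T})$$
for a constant $c_0$. The coefficient of $T$ is the term $\alpha=1$ of $\kappa(\Phi)$. Since $\int_{\mathbb R}e^{sT}dJ(T)=Z(F_\Phi,1-\frac s2)$, formula (2.4) gives $c_0=[Z(F_\Phi,1-\frac s2)]_0$.

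Adding the four contributions, we find
$$I_T(\Phi)=\kappa(\Phi)\,T+c(\Phi)+O(e^{-2T}),$$
where $c(\Phi)$ is the right side of (1.3). This proves Proposition 2.3.1 and completes the proof of Theorem 1.1.1. ∎
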